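# Irreducibility of higher Hessians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^r$ be a general complete intersection curve of any multi-degree, over an algebraically closed field of any characteristic. We prove that for every $m$ the curve $X$ has finitely many $m$-flexes. If the genus is at least two, we prove that the $m$-Hessian is irreducible on the generic curve, except for plane curves with $m=2$, and we determine the weight of the $m$-flexes. In characteristic zero they are simple, and from genus four on their monodromy group contains the alternating group.

**Contents.**
§1 Introduction.
§2 Preliminaries on Wronskians and nodes.
§3 The general complete intersection is classical.
§4 Complete intersections containing a line or a conic.
§5 Irreducibility.
§6 Monodromy.

## §1 Introduction.

Resultants and discriminants are irreducible. The aim of this article is to prove the corresponding fact for the higher Hessians of complete intersection curves.

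The model is the ordinary Hessian. It meets a general complex plane curve of degree $d\ge 4$ in $3d(d-2)$ distinct flexes, and Harris [H] proved that their monodromy group is the symmetric group. If lines are replaced by curves of degree $m$, or the ground field is changed, several things can go wrong. Twice the tangent at a flex is a conic with contact six, so for $m=2$ one finds the flexes as well as Cayley's sextactic points [Ca]. On a cubic the points of excess contact are the $3m$-torsion points, and they are separated by their orders. In characteristic $p$ every point of a smooth curve may have excess contact. We show that on a general complete intersection the last phenomenon never occurs, and that in genus at least two the first one is the only splitting.

To state the results, let $X\subset \mathbb P^r$ be a smooth complete intersection curve of type $(d_1,\dots,d_{r-1})$, $d_j\ge2$, and genus $g$, over an algebraically closed field $k$ of characteristic $p\ge0$. Fix $m\ge1$ and put
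$$V=H^0(X,\mathcal O(m)),\qquad N=\dim V .$$
A point is an *$m$-flex* if a non-zero element of $V$ vanishes there to order at least $N$. These points are the zeros of the Wronskian, the determinant of the map $V\otimes\mathcal O_X\to\mathcal P^{N-1}(\mathcal O(m))$ to the bundle of principal parts. The curve is *classical* for $\mathcal O(m)$ if the Wronskian is not identically zero. Its order at a point is then the *weight* of the point, and the sum of the weights is
$$\nu=Nm\deg X+N(N-1)(g-1).$$
In characteristic zero, Cukierman [C,2] showed that the Wronskian is the restriction of a covariant, the $m$-Hessian $H_m$. He computed its degrees and represented it rationally as the determinant of a complex.

Let $N_p$ be the largest power of $p$ dividing $N$, with $N_p=1$ if $p=0$. We prove the following.

**(A)** *For every type, every $m$ and every $p$, the general complete intersection is classical for $\mathcal O(m)$.* See (3.1).

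**(B)** *Suppose $g\ge2$ and $(r,m)\ne(2,2)$. The divisor of $m$-flexes of the generic complete intersection is reduced and irreducible over the field generated by the coefficients of its equations. A general curve has exactly $\nu/N_p$ $m$-flexes, each of weight $N_p$.* See (5.4).

**(C)** *Suppose moreover $k=\mathbb C$ and $g\ge4$. The monodromy group of the $\nu$ $m$-flexes contains the alternating group.* See (6.4).

For $m=\sum d_j-r-1$ these are statements about the Weierstrass points of $X$.

The closest earlier results are Harris' theorem and the theorem of Eisenbud and Harris [EH] that the Weierstrass points of a general curve of genus $g$ have symmetric monodromy. Complete intersections of genus at least two have general moduli only for the canonical types $(4)$, $(2,3)$, $(2,2,2)$. For these three types in characteristic zero, (B) concerns the dimension and components of strata of $m$-differentials [BCGGM], [CG], [AA], and we claim no novelty there. See also [N] for quartics with $m\le3$. For flexes of plane curves in characteristic $p$ see [P], and for non-classical curves see [SV], [AB].

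When $N\le\max d_j+1$ one can study $m$-flexes by prescribing jets of the curve. For fixed type and large $m$ the number of contact conditions exceeds the number of parameters, and another method is needed. Ours rests on the fact that the Picard group of the universal curve is generated by $\mathcal O(1)$. Thus every horizontal component of the divisor of flexes meets every line or conic $Q$ lying in a singular complete intersection. We construct such a curve for which only one component meets $Q$. This is detected by the Newton polygon of the Wronskian at a node on $Q$.

The non-vanishing statements that we need are proved by Hirschowitz's méthode d'Horace [Hi], combined with Ran's description [R] of the subschemes of a node. The behaviour of Wronskians at a node has been studied in [C,1] and [PS], among other places.

Two points are left open. In (C) we decide between the alternating and the symmetric group only when $N\equiv2 \pmod 4$, and we do not determine the monodromy for plane quartics.

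## §2 Preliminaries on Wronskians and nodes.

**(2.1)** Let $B$ be the vector space of sequences $F=(F_1,\dots,F_{r-1})$ of forms of degrees $d_j$. When $F$ defines a curve $X$, possibly singular, $V$ is the degree $m$ part of $k[x_0,\dots,x_r]/(F)$. These spaces form a vector bundle of rank $N$. The incidence variety $\mathcal X\subset B\times\mathbb P^r$ is a vector bundle over $\mathbb P^r$. Hence it is smooth and
$$\operatorname{Pic}\mathcal X=\mathbb Z\cdot\mathcal O(1).$$

An *arc* is a morphism from $\operatorname{Spec}O$, where $O=k[[\pi]]$ with valuation $v$. We pass to finite extensions of $O$ when necessary. A section $\sigma\in V\otimes O$ is *primitive* if its reduction $\bar\sigma$ is not zero.

**(2.2)** Let $q$ be a node of a curve in the family. The complete local rings of $B$ and $\mathcal X$ may be written $R[[t]]$ and $R[[x,y]]$, where $R$ is a power series ring over $k$ and $t=xy$. We call $y=0$ the $x$-branch and $x=0$ the $y$-branch of the node. Put $\mu_l=x^l$ for $l\ge0$ and $\mu_l=y^{-l}$ for $l\le0$. After trivializing $\mathcal O(m)$, each section has a unique expansion in the $\mu_l$, with coefficients in $R[[t]]$.

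Choose a basis of $V$. For $1\le j\le N$ let $\theta_j\in R$ be the value at $t=0$ of the determinant of the coefficients of $\mu_{j-N},\dots,\mu_{j-1}$. Thus $\theta_j$ vanishes at a nodal curve if and only if a non-zero section has order $\ge j$ on the $x$-branch and order $\ge N+1-j$ on the $y$-branch.

**(2.3) PROPOSITION.** *Up to a unit, the Wronskian near $q$ is*
$$W=\sum_{j=1}^N(\theta_j+u_j)\,x^{\binom j2}y^{\binom{N+1-j}2},\qquad u_j\in(x,y).$$

PROOF: Let $D^{(i)}$ be the Hasse derivatives with respect to $x$, at fixed $t$. The Wronskian, in terms of the generator $dx/x=-dy/y$ of the dualizing sheaf, is $\det(x^iD^{(i)}\sigma_a)$, where $0\le i<N$ and the $\sigma_a$ form a basis of $V$. We have $x^iD^{(i)}\mu_l=\binom li\mu_l$. By the Cauchy–Binet formula, $W$ is a sum over the subsets $I\subset\mathbb Z$ with $N$ elements. The term of $I$ is a minor of the coefficient matrix, times $\det\binom li$, times $\prod_{l\in I}\mu_l$.

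For $I=[j-N,j-1]$ the binomial determinant is $1$ and the monomial is the one displayed. For any other $I$ the monomial is a proper multiple of one of these. ∎

**(2.4) REMARK.** Let $1\le j<N$. On a nodal curve there is a section $\sigma\neq0$ of orders $\ge j$ and $\ge N-j$ on the two branches, since these are $N-1$ conditions. Let $\alpha$ and $\beta$ be its coefficients of $x^j$ and $y^{N-j}$. Completing $\sigma$ to a basis gives $\theta_{j+1}\beta=\pm\theta_j\alpha$.

**(2.5) LEMMA.** *Let $0\ne t\in\pi O$, and let $P_1,\dots,P_n$ be sections of $\operatorname{Spec}O[[x,y]]/(xy-t)$, not necessarily distinct. Put*
$$a=\Big\lfloor \sum_i v(x(P_i))/v(t)\Big\rfloor ,$$
*and let $I\subset k[[x,y]]/(xy)$ be the ideal of the flat limit of $\sum P_i$. Then every element of $I$ has order $\ge n-a$ on the $x$-branch. If $y\sigma\in I$, then $\sigma$ has order $\ge a$ on the $y$-branch.*

PROOF: An ideal of colength $n\geq1$ is either $(x^{n-b},y^{b+1})$ or $(x^{n-b}+\lambda y^b)$ with $\lambda\ne0$. See [R], §1; this elementary fact holds over any field. It suffices to show that $b=a$.

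For $0\le c<n$ let $\Delta_c$ be the determinant of $\mu_{-c},\dots,\mu_{n-c-1}$ in the free $O$-module of functions on $\sum P_i$. It is a unit exactly for $c=b$ in the first case, and for $c=b-1,b$ in the second. So $b$ is the largest $c$ minimizing $v(\Delta_c)$. Since $y=t/x$, we have $\Delta_{c+1}/\Delta_c=t^{c+1}/\prod x(P_i)$. Hence $b=a$. ∎

**(2.6)** For $i=1,2$ let $\Sigma_i$ be the variety of those $F\in B$ which define a curve, together with $i$ distinct marked nodes and an ordering of the branches at each of them. The values of $F$ at two points are independent, so $\Sigma_i$ is smooth of pure dimension $\dim B-i$.

**(2.7) PROPOSITION.** *$\Sigma_1$ is irreducible. If $p=0$ and $g\ge2$, so is $\Sigma_2$.*

PROOF: The equations $F$ are singular at a zero $q$ when all $dF_j(q)$ vanish on a plane $\tau$ through $q$. For given $(q,\tau)$ these are three linear conditions on each $F_j$. So the triples $(F,q,\tau)$ form a vector bundle over an irreducible variety. Adding forms of multiplicity two at $q$ changes the tangent cone by an arbitrary quadratic form on $\tau$, so the two branches can be exchanged.

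The six conditions given by two pairs $(q,\tau)$, $(z,\tau')$ are independent on $F_j$, unless $d_j=2$ and both planes contain the line $qz$. In that case five are independent. For $r\ge3$ these exceptional data have codimension $2(r-2)$, which exceeds the number of quadrics because $g\ge2$. So they give no component of $\Sigma_2$, and the variety with unordered branches is irreducible.

Take a general point of this variety, and let $d_j$ be the largest degree. The other equations define a surface which is smooth at $q$. Choose linear forms $l,u$ with $l(q)=l(z)=u(z)=0$, $u(q)\ne0$ and $l|_\tau\ne0$. If $d_j=2$, then $r\ge4$ and we also require $l|_{\tau'}=0$. Adding multiples of $l^2u^{d_j-2}$ to $F_j$ does not change the tangent cone at $z$. The discriminant of the tangent cone at $q$ varies as a non-constant linear function. Hence the branches at either node can be exchanged while those at the other are not. ∎

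## §3 The general complete intersection is classical.

In this section we allow $d_j=1$ and any $m\in\mathbb Z$. If $N=0$ there are no $m$-flexes.

**(3.1) THEOREM.** *In every characteristic, a general complete intersection curve is classical for $\mathcal O(m)$.*

PROOF: As $\mathcal X$ is irreducible, it suffices to find one smooth point of one curve which is not an $m$-flex. We use induction on $\sum d_j$. The case of a line is clear, and so is the case $m<0$.

Suppose $d_1\ge2$. Choose general forms $f,h,F_2,\dots,F_{r-1}$ through a point $q$, with $\deg f=d_1-1$ and $\deg h=1$. Let $S$ be the surface defined by $F_2,\dots,F_{r-1}$, and let $X'$ and $T$ be the curves cut on $S$ by $f$ and $h$. Put $X=X'\cup T$. There is an exact sequence
$$0\to H^0(T,\mathcal O(m-\deg f))\xrightarrow{\ f\ }H^0(X,\mathcal O(m))\to H^0(X',\mathcal O(m))\to0 . \tag{$*$}$$
Write $N=N_T+N_{X'}$ accordingly. By induction, $q$ is a flex for neither of the outer spaces.

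The functions $x=h$ and $y=f$ are coordinates on $S$ at $q$. Deform $X$ to $fh=t\,x_0^{d_1}$, where $x_0(q)\neq0$. Choose a section $P$ through $q$ with $\lfloor N\,v(x(P))/v(t)\rfloor=N_T$. Suppose that a primitive $\sigma$ vanishes to order $N$ along $P$. By (2.5), $\bar\sigma$ has order $\ge N_{X'}$ on $X'$, so $\bar\sigma=f\sigma'$. By (2.5) again, $\sigma'$ has order $\ge N_T$ on $T$. So $\bar\sigma=0$, a contradiction. ∎

**(3.2) COROLLARY.** *Let $q_1,q_2$ be general points of a general complete intersection curve. If $a_1,a_2\ge0$ and $a_1+a_2\ge N$, then no non-zero element of $V$ vanishes on $a_1q_1+a_2q_2$.*

PROOF: Let $q_2$ tend to $q_1$. ∎

In characteristic zero the same holds on every integral curve, since the Wronskian is then never identically zero.

**(3.3) REMARK.** On a smooth classical curve every weight is divisible by $N_p$. Indeed, let $\varphi:X\to X^{(N_p)}$ be the relative Frobenius map of degree $N_p$. The divisor $N\Delta\subset X\times X$ is the pull-back under $\varphi\times\varphi$ of $N/N_p$ times the diagonal. Hence the Wronskian is the pull-back under $\varphi$ of a determinant on $X^{(N_p)}$.

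## §4 Complete intersections containing a line or a conic.

From now on $d_j\ge2$, $g\ge2$ and $(r,m)\ne(2,2)$. We put $e=\sum d_j-r-1\ge1$.

**(4.1)** Let $Q\subset\mathbb P^r$ be a line if $r=2$ or $m=1$, and a smooth conic otherwise. Let $\kappa$ be its degree and $\Pi$ its linear span. Put
$$s=h^0(Q,\mathcal O(m))=\kappa m+1,\qquad N'=N-s .$$
We have
$$N\ge 2s-1 .$$
This follows from the bound $N\ge rm+1$ for non-degenerate integral curves, except when $r=3$ and $m\ge2$. In that case comparison with type $(2,3)$ gives $N\ge6m-3\ge4m+1$.

**(4.2)** Suppose that the curve $X$ defined by $F$ contains $Q$. The determinant $J$ of
$$dF:N_{Q/\mathbb P^r}\to\bigoplus\mathcal O_Q(d_j)$$
is a binary form of degree $\delta=\kappa e+2\ge3$. Where $J\ne0$, the curve $X$ is smooth. At a simple zero of $J$ it lies on a smooth surface and has a node, one of whose branches is $Q$.

Suppose that $J$ has simple zeros $q_1,\dots,q_\delta$, and let $t_i$ be the function $t$ of (2.2) at $q_i$. Since $Q$ is projectively normal and $H^1(N_{Q/\mathbb P^r})=0$, the map $B\to\operatorname{coker}dF$ is onto. So *the $t_i$ are part of a system of local coordinates on $B$*. We may add to them the function $t$ of one more node $z\notin\Pi$, as one sees by using forms that vanish doubly on $\Pi$.

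**(4.3)** A triple $n=(n_1,n_2,n_3)$ of non-negative integers with sum $N'$ will be called *free* if no non-zero $\sigma\in V$ vanishes on $Q$ and has order $\ge n_i+1$ on the other branch at $q_i$, for $i=1,2,3$. These are $N'$ linear conditions on a space of dimension $N'$, so freeness is an open condition.

We say that $X$ is *good* if $J$ has simple zeros and every triple with $n_3\le1$ or $n_2=0$ is free.

**(4.4) PROPOSITION.** *Good curves exist. If $p=0$, there is a good curve with a node $z\notin\Pi$.*

The proof occupies the rest of this section.

**(4.5)** If $d_j>m$, multiply $F_j$ by a general linear form. This does not change $V$, and it adds simple zeros to $J$. So a good curve gives a good curve with $d_j$ replaced by $d_j+1$, and a node $z$ is preserved.

**(4.6)** (The case $r=2$.) Let $X=Q\cup C$, with $C$ general of degree $d-1\ge3$. If $p=0$ we may instead take $C$ general with one node. The sections vanishing on $Q$ form the space $H^0(C,\mathcal O(m-1))$. Any two of the $q_i$ are general points of $C$. So by (3.2) a triple with a zero entry is free.

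There remains $(n_1,n_2,1)$ with $n_1,n_2\ge1$. Then $N'\geq3$, so $m\ge3$. By (3.2) there is, up to a scalar, exactly one section $\sigma$ of $\mathcal O_C(m-1)$ vanishing on $n_1q_1+n_2q_2$. Suppose it vanishes at $q_3$. The curves $C$ with an ordering of $C\cap Q$ form an irreducible family, so $\sigma$ vanishes at all the $q_i$. Dividing by the equation of $Q$, we get a section of $\mathcal O_C(m-2)$ vanishing on $(n_1-1)q_1+(n_2-1)q_2$. This divisor has degree $N'-3$, while
$$h^0(\mathcal O_C(m-2))=N'-\min(m,d-1)\le N'-3 .$$
This contradicts (3.2).

**(4.7)** (The case $m=1$, $r\ge3$.) Take a rational normal scroll of type $(1,r-2)$ with directrix $Q$, ruling $L$ and hyperplane class $H$. A general $C_1\in|H+2L|$ is a smooth rational curve of degree $r+1$, meeting $Q$ transversally in three points $q_1,q_2,q_3$. The hyperplanes through $Q$ cut on $C_1$ the complete series of degree $r-2$. So all triples are free on any complete intersection which agrees with $Y=Q\cup C_1$ near these three points.

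For $r=3$, adding to $Y$ a general line of the ruling $|Q|$ gives a good curve of type $(2,3)$. It has nodes outside $Q$.

For $r\ge4$, the curve $Y\in|2H-(r-4)L|$ is cut out by quadrics. So $r-1$ general quadrics through $Y$ define a curve which agrees with $Y$ near $q_1,q_2,q_3$. The matrix $dF$ along a line is arbitrary, so a small deformation containing $Q$ makes all the zeros of $J$ simple. If $p=0$ no deformation is needed. By Bertini's theorem, the map $\mathcal O_Y^{r-1}\to N_Y^*(2)$ then degenerates on a reduced set of smooth points of $Y$. These are nodes of $X$, and $(r-3)(r+1)-1>0$ of them lie on $C_1$.

All other types follow from (4.5).

**(4.8)** (The case $m\ge2$, $r\ge3$: two initial types.) Now $Q$ is a conic. The curves that we construct will have the further property that the tangent planes of $X$ at $q_1$ and $q_2$ differ from $\Pi$.

For type $(2,3)$, let $Q$ be a general plane section of a smooth quadric and $C$ a general curve of bidegree $(2,2)$ on it. The sections vanishing on $Q$ form $H^0(C,\mathcal O(m-1))$, and $\deg\mathcal O_C(m-1)=N'$. The points $q_1,q_2,q_3$ are general on the genus one curve $C$. Hence $\mathcal O(\sum n_iq_i)\not\cong\mathcal O_C(m-1)$, and every triple is free.

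For type $(2,2,2)$, take a curve $C$ of genus two and a general divisor $\Gamma=q_1+\dots+q_4$. Embed $C$ in $\mathbb P^4$ by $K_C+\Gamma$. It is cut out by four quadrics. The points of $\Gamma$ span a plane $\Pi$, no three are collinear, and $C\cap\Pi=\Gamma$. So the quadrics through $C$ restrict onto the pencil of conics through $\Gamma$. The kernel of this restriction is a pencil, whose base locus is the union of $\Pi$ and a cubic surface containing $C$. Therefore, for a general conic $Q\supset\Gamma$, the net of quadrics through $Q\cup C$ defines a curve. By degree it is $Q\cup C$.

A triple is free if the divisor
$$mK_C+(m-1)\Gamma-\textstyle\sum n_iq_i ,$$
of degree one, is not equivalent to an effective one. The coefficient of $q_4$ is positive, and the sum of the coefficients of the $q_i$ is negative. Thus at least two coefficients are non-zero, and the class is general. So every triple is free.

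If $p=0$, both constructions also work with an irreducible curve $C$ having one node, which provides $z$.

**(4.9)** (The inductive step: the special curve.) Every remaining type is reached from one of these two by steps of two kinds. The first raises one degree by one. The second adds a variable $x_r$, with $r\ge5$, and a quadric. We regard it as raising the degree of the linear equation $x_r$.

In both cases, let $X'=Q\cup C'$ be a curve of the previous type. It is cut out by a form $f$, whose degree is to be raised, on the surface $S$ defined by the other equations. By (4.5) we may assume $\deg f\le m$.

Consider the following data: two points $\bar q_1,\bar q_2\in Q$; planes $\tau_i\ne\Pi$ containing the tangent line to $Q$ at $\bar q_i$; equations for $X'$ which vanish on $Q$ and whose differentials at $\bar q_i$ vanish on $\tau_i$; and a hyperplane $H=(h=0)$ meeting $Q$ in $\bar q_1+\bar q_2$. In a step of the second kind $f=x_r$, and $\Pi$ and the $\tau_i$ lie in $x_r=0$. The two tangency conditions are independent on forms of degree $\ge2$, so the data form an irreducible variety. We take them general, and put $T=S\cap H$.

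By induction and openness, the form $J$ of $X'$ has simple zeros, and all triples $(c_1,c_2,0)$ are free for $X'$ at $\bar q_1,\bar q_2$. The hyperplane $H$ is transversal to both branches of $X'$ at $\bar q_i$.

*Moreover $T$ is smooth, and $(T,\bar q_1,\bar q_2)$ satisfies (3.2) for $\mathcal O(m-\deg f)$.* To see this it suffices to show that a general two-pointed $T$ occurs among the data. Place it in $H$, with the marked points at $\bar q_1,\bar q_2$. In a step of the second kind, also arrange that its tangents at these points lie in $x_r=0$, which is possible because $\dim H\ge4$. Since $Q$ is projectively normal, the equations of $T$ extend to forms vanishing on $Q$. Let $\tau_i$ be the span of the tangents to $Q$ and $T$ at $\bar q_i$, and take any admissible $f$.

The sequence $(*)$ of (3.1) applies to $X'\cup T$. It gives $N'=N'_{X'}+N_T$, where $N'_{X'}=h^0(X',\mathcal O(m))-s$. Here $N_T\ge1$ and $N'_{X'}\ge4m-4\ge4$.

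If $p=0$, then $C'$ is smooth by Bertini's theorem, and connected because it is linked to $Q$. It is not a plane curve, since it meets $Q$ in at least four points and does not lie in $\Pi$. So $H$ meets $C'$ transversally at some $z\notin\Pi$. This point is a node of $X'\cup T$.

**(4.10)** (The inductive step: the deformation.) We deform $X'\cup T$ on $S$ to $fh=\Phi$. Here $\Phi$ is a small form vanishing on $Q$, and we also let $h$ vary. Near $\bar q_i$ let $\zeta$ be an equation of $Q$ on $S$, and write $f=\zeta y$ and $\Phi=\zeta\phi$. The deformed curve is locally
$$Q\cup(hy=\phi).$$
The function $y$ is a coordinate on $Q$. The zeros of $J$ near $\bar q_i$ are the roots of a polynomial $y^2+b_iy+b_i'$, with $b_i'$ a unit multiple of $\phi(\bar q_i)$.

Take two parameters in $h$ which control $h(\bar q_1),h(\bar q_2)$, and two in $\Phi$ which control $\phi(\bar q_1),\phi(\bar q_2)$. We get a germ of a family with coordinates $b_1,b_2,b_1',b_2'$, in which the coefficients of $\Phi$ lie in the ideal $(b_1',b_2')$.

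If $p=0$, the value $\Phi(z)$ can be prescribed independently. For this use multiples of a general linear form vanishing on $\Pi$, and the fact that $\bar q_1,\bar q_2,z$ are not collinear. We choose $\Phi(z)$ so that the node $z$ persists. It persists when $\Phi=0$, so the coefficients of $\Phi$ still lie in $(b_1',b_2')$.

Pass to the cover of this germ whose coordinates are the four roots. Let $q_1$ be one of the roots near $\bar q_1$, and let $q_2,q_3$ be the two roots near $\bar q_2$. We claim that the general member is good. Since the cover is irreducible, it suffices to find for each required $n$ one arc along which $n$ is generically free.

Choose rational numbers $0<\rho_1,\rho_2<1$. Take an arc on which the roots are distinct, and those near $\bar q_i$ have valuations $(1-\rho_i)\ell$ and $\rho_i\ell$, the first being $q_i$. Then $v(b_1')=v(b_2')=\ell$. So near $\bar q_i$ the function $\phi$ is a unit times $\pi^\ell$, and (2.5) applies to the curve $hy=\phi$ with $x=h$. For the divisors $D_1=n_1q_1$ and $D_2=n_2q_2+n_3q_3$ it gives the numbers
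$$a_1=\lfloor n_1\rho_1\rfloor,\qquad a_2=\lfloor n_2\rho_2+n_3(1-\rho_2)\rfloor .$$
Put $c_i=\deg D_i-a_i$. As $\rho_i$ varies, the values of $c_i$ are the following:

- $0$, if $D_i=0$;
- all integers from $1$ to $\deg D_i$, if $D_i\neq0$ is supported at one point;
- $1$, if $D_i=q_2+q_3$;
- all integers from $2$ to $n_2$, if $D_i=n_2q_2+q_3$ with $n_2\ge2$.

So if $n_3\le1$ or $n_2=0$, the values of $c_1+c_2$ fill an interval whose lower end is at most $3$ and whose upper end is at least $N'-1$. We may therefore arrange
$$c_1+c_2=N'_{X'},\qquad a_1+a_2=N_T .$$

Suppose that a primitive $\sigma$ violates the freeness of $n$. Then $\sigma/\zeta$ vanishes on $D_i$. By (2.5), $\bar\sigma$ has order $\ge c_i+1$ on $C'$ at $\bar q_i$. Since $(c_1,c_2,0)$ is free for $X'$, we have $\bar\sigma=f\sigma'$. Now $\bar\sigma/\zeta=y\sigma'$, so by (2.5) the restriction of $\sigma'$ to $T$ vanishes on $a_1\bar q_1+a_2\bar q_2$. Hence $\bar\sigma=0$, a contradiction.

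The tangent planes at $q_1,q_2$ are those of $S$, so they differ from $\Pi$. This completes the proof of (4.4). ∎

## §5 Irreducibility.

**(5.1)** Fix a good curve $X_0$, and local coordinates on $B$ which include the $t_i$. At each $q_i$ we take $Q$ to be the $x$-branch.

Consider an arc centered at $X_0$, and put $\ell_i=v(t_i)\in(0,\infty]$. Assume that one of $\ell_1,\ell_2,\ell_3$ is finite. In the family of curves over the arc, we separate the two branches at each node $q_i$ with $t_i=0$. A section of the resulting surface is *admissible* if it passes through a point of $Q$ other than the $q_i$ with $t_i\ne0$.

For a primitive $\sigma$, let $\lambda$ be its order of vanishing along $Q$. Let $o_i$ be the order of $\bar\sigma$ on the $y$-branch at $q_i$.

**(5.2) LEMMA.** *The number $\lambda$ is finite and $\lambda/\ell_i\le o_i$. The restriction of $\pi^{-\lambda}\sigma$ to $Q$ has a pole of order at most $\lambda/\ell_i$ at $q_i$, and no other poles. If $\sigma$ vanishes to order $j\ge s$ along an admissible section, then $\bar\sigma$ vanishes on $Q$ and*
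$$\sum_i\lfloor\lambda/\ell_i\rfloor\ge j-s+1 .$$

PROOF: Expand $\sigma=\sum c_l\mu_l$ at a node with $t_i\ne0$. As $y=t_i/x$, the number $\lambda$ is the minimum of the $v(c_l)$ for $l\ge0$ and the $v(c_{-l})+l\ell_i$ for $l>0$. This gives the bounds on $\lambda$ and on the pole. If $\lambda$ were infinite, then $\bar\sigma$ would vanish on $Q$ and some $o_i$ with $i\le3$ would be infinite, which goodness excludes. The last assertion follows by counting zeros and poles, since $\deg\mathcal O_Q(m)=s-1$. ∎

**(5.3) PROPOSITION.** *Let $R$ and $\theta_j$ be as in (2.2), at the node $q_3$ of $X_0$.*

(a) *Over the arc on which only $t_3$ varies, no $\sigma\ne0$ vanishes to order $N$ along an admissible section.*

(b) *We have $\theta_j\ne0$ for $s\le j\le N$, and $\theta_j/\theta_{j+1}\notin R$ for $s\le j<N$.*

(c) *The elements $\theta_{N-1}$ and $\theta_N$ are coprime in $R$.*

PROOF: (a) By (5.2) we would have $o_3\ge N'+1$. But $(0,0,N')$ is free.

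(b) Take the arc on which only $t_1$ varies. Suppose that a primitive $\sigma$ has order $\ge j\ge s$ on the $x$-branch at $q_3$. Then $\bar\sigma$ vanishes on $Q$ and $o_1\ge j-s+1$. Since $(j-s,0,N-j)$ is free, we get $o_3\le N-j$. So $\theta_j\neq0$ on the arc.

For $j<N$, apply this to a primitive section as in (2.4). Then $\beta$ is a unit and $\alpha$ is not. So $\theta_j/\theta_{j+1}$ has a pole along the arc.

(c) A common factor would vanish along a non-constant arc in the coordinate plane of $t_1,t_2$. Let $j$ be $N-1$ or $N$. Over this arc there is a primitive $\sigma$ with orders $\ge j$ and $\ge N+1-j$ at $q_3$. All triples $(n_1,n_2,N-j)$ are free. With (5.2) this gives
$$o_1+o_2\le j-s+1\le\lfloor\lambda/\ell_1\rfloor+\lfloor\lambda/\ell_2\rfloor\le o_1+o_2 .$$
Hence $\lambda/\ell_i=o_i\ge1$ for $i=1,2$, and $o_1+o_2=j-s+1$. So $\ell_1,\ell_2$ are finite and
$$\frac{\ell_2}{\ell_1+\ell_2}=\frac{o_1}{j-s+1}.$$
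This holds for both values of $j$. But a number strictly between $0$ and $1$ cannot be written with both denominators $N'$ and $N'+1$. ∎

By (3.1), the Wronskian defines an effective divisor on the locus of smooth points of the curves in $\mathcal X$. Let $\mathcal W\subset\mathcal X$ be its closure.

**(5.4) THEOREM.** *Suppose $g\ge2$ and $(r,m)\ne(2,2)$. Exactly one component of $\mathcal W$ dominates $B$, and it has multiplicity one. A general curve has $\nu/N_p$ $m$-flexes, each of weight $N_p$.*

PROOF: An effective divisor on $\mathcal X$ has, at each point of $\Sigma_1$, an equation in $R[[x,y]]$. Consider its Newton polygon, with the coefficients regarded in the fraction field of $R$. By (2.7), the polygon does not depend on the point of $\Sigma_1$. In particular it is symmetric in $x$ and $y$. Polygons add when divisors are added.

By (5.3)(b), the symmetry, and the inequality $N\ge2s-1$, all the $\theta_j$ are non-zero. So by (2.3) the polygon of $\mathcal W$ meets both axes and has $N-1$ edges. The initial form along the $j$-th edge is a monomial times
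$$\theta_j\,y^{N-j}+\theta_{j+1}\,x^j .$$
The edge $j=N-1$ has no interior lattice point. So exactly one component $D$ of $\mathcal W$ has an edge of this slope, and $D$ has multiplicity one. Put $E=\mathcal W-D$. We shall prove that $E$ does not meet the curve $Q\subset X_0$.

Let $w$ be an equation of $E$ at $q_3$. Its polygon ends on the $x$-axis at a term $cx^b$ with $c\in R$. This term is the initial form of $w$ for the slope of the last edge. So $c$ divides $\theta_{N-1}$ and $\theta_N$, and it is a unit by (5.3)(c).

Suppose $b>0$. The edge of the polygon of $w$ which ends at $(b,0)$ is parallel to the $j$-th edge for some $j$. By symmetry $j\ge N-j$, so $j\ge s$. Set $y=1$ in the initial form of $w$ along this edge. We obtain a polynomial in $x$ whose leading coefficient is a unit, and which has a non-zero root. This root is integral over $R$, and its $j$-th power is $-\theta_j/\theta_{j+1}$. Since $R$ is normal, this contradicts (5.3)(b).

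Thus $b=0$. That is, $E$ does not pass through $q_3$, and $D$ has the same polygon as $\mathcal W$.

Now pull $E$ back to the surface of (5.3)(a). The pull-back does not contain $Q$. If it met $Q$, it would contain an admissible section $P$, after an extension of $O$. We claim that then some $\sigma\ne0$ vanishes to order $N$ along $P$. This is clear if $P$ is a smooth point of the generic fibre. Suppose $P$ lies over a node $q_i$. Since $D$ has the same polygon as $\mathcal W$, the coefficient $\theta_N$ at $q_i$ is a multiple of the constant term of the equation of $E$. So $\theta_N$ vanishes along the arc, which proves the claim. This contradicts (5.3)(a).

Hence $E\cap Q=\emptyset$. By (2.1) we have $\mathcal O(E)\cong\mathcal O(a)$ for some $a$, and restriction to $Q$ shows that $a=0$. So $E$ does not meet the general curve. This proves the first assertion.

The $m$-flexes of the generic curve are therefore conjugate, and they have the same weight. By (3.3) this weight is at least $N_p$. Near a node, the last edge accounts for $N$ flexes counted with weights. Their leading terms are the roots of $\theta_Nx^N+\theta_{N-1}t$, which have multiplicity $N_p$. So the weight is at most $N_p$. ∎

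**(5.5) COROLLARY.** *If moreover $p=0$, the divisor $\mathcal W$ cut on $\mathcal X$ by the Hessian $H_m$ is reduced and irreducible.*

PROOF: Since $a=0$, the divisor $E$ is the inverse image of a divisor in $B$. Smooth curves are classical, so this divisor is supported on the discriminant. The discriminant is the closure of the image of $\Sigma_1$, by the proof of (2.7), and $E$ does not contain the nodes. So $E=0$. ∎

**(5.6) COROLLARY.** *Suppose $g\geq2$ and $m\ne m'$, with $m,m'\ne2$ if $r=2$. On a general curve no $m$-flex is an $m'$-flex.*

PROOF: On the generic curve the two divisors are closed points of different degrees. ∎

## §6 Monodromy.

In this section $k=\mathbb C$. By (5.4), the monodromy group $G$ of the $m$-flexes is a transitive group of permutations of $\nu$ points. Until (6.4) we assume $\delta\ge4$.

**(6.1) PROPOSITION.** *When a general curve tends to a general nodal curve, exactly $N(N-1)$ of its $m$-flexes tend to the node. The others have distinct limits, which the monodromy over $\Sigma_1$ permutes transitively.*

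PROOF: The first assertion follows from (2.3), since $\theta_1\theta_N\neq0$.

Over $\Sigma_1$, separate the branches at the marked node $z$. We obtain a family with two sections $z',z''$. Let $\mathcal W_1$ be the divisor of the Wronskian of $V$ on it.

We repeat the proof of (5.4) for this family, with $\Sigma_2$ in place of $\Sigma_1$. We do so at two good curves: one with $z=q_4$, and one with $z\notin\Pi$, which exists by (4.4). In both cases, by (4.2), the functions $t_i$ of the nodes $q_i\ne z$ are part of a system of coordinates on $\Sigma_1$. So (5.3) holds without change.

We obtain $\mathcal W_1=D+E$, where $D$ is the component which has the last edge at a second node. It has multiplicity one. Since $\Sigma_2$ is irreducible, $D$ is the same in both cases, and it is invariant under the exchange of $z'$ and $z''$. In both cases $E$ is disjoint from $Q$.

Use projective transformations to fix $z$ and the tangent plane at $z$. The equations singular along this plane form a vector space, and the corresponding incidence variety is a vector bundle over $\mathbb P^r-\{z\}$. The divisor $E$ descends to it, and is therefore defined by a section of some $\mathcal O(a)$. The monodromy exchanges $z'$ and $z''$, so this section has the same order $c\in\mathbb Z$ along both. Thus
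$$\mathcal O(E)\cong\mathcal O(a)(-cz'-cz'').$$
The degree of this bundle on $Q$ is $\kappa a-c$ in the first case and $\kappa a$ in the second. Both numbers are zero. So $a=c=0$, and $E$ does not meet the general nodal curve. ∎

**(6.2)** Let $X_0=Q\cup C$ be a general good curve. Then $C$ is smooth and connected. Consider the curves with coordinates
$$t_1=\varepsilon,\qquad t_2=u_2\varepsilon^{N'},\qquad t_3=u_3\varepsilon^{N'},$$
where each of the remaining coordinates is $\varepsilon^{N'+1}$ times a general constant. We determine the limits of their $m$-flexes as $\varepsilon\to0$, for $u=(u_2,u_3)\in\mathbb C^2$.

*Limits on $Q$.* Since $(N',0,0)$ is free, $\theta_s$ is a unit at $q_1$. So $V$ has a basis $\sigma_l$, for $-N'\le l<s$, such that $\sigma_l-\mu_l$ involves none of $\mu_{-N'},\dots,\mu_{s-1}$ at $q_1$. The sections $\sigma_0,\dots,\sigma_{s-1}$ restrict to a basis of $H^0(Q,\mathcal O(m))$.

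For $1\le i\le N'$ the order of $\sigma_{-i}$ along $Q$ is at most $i$. If it were smaller, then by (5.2) the normalized limit would be a non-zero regular section of $\mathcal O_Q(m)$ with a zero of order $s$ at $q_1$. This is impossible, so the order is $i$.

The limit of $\varepsilon^{-i}\sigma_{-i}$ has a pole of order $i$ at $q_1$, and no other pole if $i<N'$. For $i=N'$ it also has simple poles at $q_2,q_3$, with residues $c_2u_2$ and $c_3u_3$. Here $c_2,c_3$ are the coefficients of $y$ in $\bar\sigma_{-N'}$ at these nodes. They are non-zero because $(N'-1,1,0)$ and $(N'-1,0,1)$ are free.

Let $\xi$ be an affine coordinate on $Q$. After multiplication by $(\xi-q_1)^{N'-1}$, the limit space is spanned by the polynomials of degree $\le N-2$ and one sum of three simple fractions. So the normalized Wronskian tends to a power of $\xi-q_1$ times
$$\Psi=(\xi-q_1)^{-N}+c_2'u_2(\xi-q_2)^{-N}+c_3'u_3(\xi-q_3)^{-N},\qquad c_2'c_3'\ne0 .$$

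*Limits on $C$.* Let $\sigma$ be primitive, with $\bar\sigma|_C=0$. Then $\bar\sigma|_Q$ is not zero and vanishes at all $\delta$ nodes. So its order at $q_1$ is less than $s-1\le N'$. The argument of (5.2), with the branches exchanged, shows that the order of $\sigma$ along $C$ is less than $N'$.

Now the equations are independent of $u$ modulo $\varepsilon^{N'}$. So a basis whose normalized limits on $C$ are independent for $u=0$ has the same orders and the same limits for every $u$. Hence the normalized Wronskian has a non-zero limit on $C$ which does not depend on $u$.

In both cases the convergence is locally uniform in $u$, away from the nodes. So for bounded $u$ and small $\varepsilon$, each $m$-flex is near a zero of $\Psi$, near a node, or near one of finitely many fixed points of $C$.

**(6.3)** Fix a general $u$ and a small general $\varepsilon$. Let $\Lambda$ be the set of the $2N$ flexes near the zeros of $\Psi$, and let $\Omega_i$ be the set of flexes near $q_i$.

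The map
$$\xi\mapsto\big((\xi-q_1)^{-N}:(\xi-q_2)^{-N}:(\xi-q_3)^{-N}\big)$$
is birational onto a plane curve of degree $2N$, since in suitable coordinates it is $(1:\xi^N:(\xi-1)^N)$. The zeros of $\Psi$ form a line section of this curve. By the uniform position theorem ([ACGH], III.1), their monodromy is the symmetric group.

Choose finitely many loops in the $u$-plane which generate this monodromy, along which the zeros of $\Psi$ are distinct and avoid the nodes. For small $\varepsilon$, after a slight perturbation, they define a subgroup $G_0\subset G$. *It preserves $\Lambda$, $\Omega_2$ and $\Omega_3$, and acts on $\Lambda$ as the full symmetric group.*

Now let $u_2$ tend to zero. Then $N$ zeros of $\Psi$ tend to $q_2$, and the other $N$ stay away from the nodes. Let $\Lambda_2\subset\Lambda$ correspond to the first $N$. At $u_2=0$ we reach a general nodal curve. Let $\gamma_2\in G$ be the monodromy around it. By (6.1) and (6.2), *$\gamma_2$ fixes every flex outside $\Lambda_2\cup\Omega_2$.*

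We claim that *$\gamma_2$ permutes $\Lambda_2$ cyclically, and $\Lambda_2$ is the set of flexes given by the last edge of the Newton polygon at $q_2$.* To see this, substitute $y=\varepsilon^{N'}x^{N-1}\eta$ at $q_2$, so that $u_2=x^N\eta$. By (2.3), the function $x^{-\binom N2}W$ is holomorphic in $(x,\eta,\varepsilon)$, also at $x=0$. Divide it by the normalizing power of $\varepsilon$. By (6.2), its value at $\varepsilon=0$ is a unit times $\Psi$. In the new variables this is a unit times $\eta-\eta_0(x)$, with $\eta_0(0)\ne0$. So for small $\varepsilon$ the flexes in $\Lambda_2$ are given, down to $u_2=0$, by an equation $u_2=x^N\eta(x,\varepsilon)$ with $\eta$ a unit. This proves the claim.

We define $\Lambda_3$ and $\gamma_3$ in the same way.

**(6.4) THEOREM.** *Suppose $k=\mathbb C$, $g\ge4$ and $(r,m)\ne(2,2)$. Then $G$ contains the alternating group. If $N\equiv2\pmod4$, it is the symmetric group.*

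PROOF: If $\delta=3$, then $m=1$ and the type is $(2,3)$ or $(2,2,2)$. The flexes are then the Weierstrass points of a general curve of genus four or five, and $G$ is the symmetric group by [EH]. So assume $\delta\ge4$.

Choose $\gamma\in G_0$ such that $\gamma(\Lambda_2)\cap\Lambda_3$ is one point. The supports of $\gamma\gamma_2\gamma^{-1}$ and $\gamma_3$ meet in this point only. Hence their commutator is a $3$-cycle, and it is supported in $\Lambda$. Conjugating by $G_0$, we see that $G$ contains every $3$-cycle in $\Lambda$.

Call two flexes equivalent if they are joined by a chain of $3$-cycles belonging to $G$. The classes are permuted transitively by $G$, and $G$ contains the alternating group of each class. Let $\Xi$ be the class containing $\Lambda$.

Transport a small smoothing of the nodal curve of (6.3) along general loops in $\Sigma_1$. The resulting elements of $G$ preserve the set $\Lambda_2$ given by the last edge, and hence preserve $\Xi$. By (6.1) they are transitive on the flexes which do not tend to the node. These flexes include $\Lambda-\Lambda_2$, so they all lie in $\Xi$. Therefore
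$$|\Xi|\ge\nu-N(N-1)>\nu/2 .$$
Since all classes have the same size, there is only one. So $G$ contains the alternating group.

Finally, on the $N$ flexes given by the $j$-th edge, $x^N$ is asymptotic to a multiple of $t^{N-j}$. So $\gamma_2$ acts on them as translation by $-j$ on $\mathbb Z/N$. The edges $j$ and $N-j$ contribute the same sign. For $N$ even, the edge $j=N/2$ contributes $N/2$ transpositions. Thus $\gamma_2$ is odd when $N\equiv2\pmod 4$. ∎
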